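\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{mcor}[mthm]{Corollary}
\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Min}{\operatorname{Min}}

\title{The CAT(0) dimension of large type Artin groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{center}
\begin{minipage}{0.85\textwidth}
\textsc{Abstract.} We show that every large type Artin group, and more generally every locally reducible one, acts freely, properly and by semisimple isometries on a finite-dimensional CAT(0) complex. We also show that no such action exists in dimension $2$ when the defining graph is a large complete graph with odd labels. Hence dimension $3$ is optimal in Haettel's theorem that XXL type Artin groups are CAT(0).
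\end{minipage}
\end{center}

\section*{Introduction}

Let $\Gamma$ be a finite simple graph with vertex set $S$, each edge $\{s,t\}$ carrying an integer label $m_{st}\geq 2$. The Artin group $A(\Gamma)$ is generated by $S$, with one relation $sts\cdots=tst\cdots$ for each edge, both sides having $m_{st}$ letters. A subset of $S$ is \emph{spherical} if the corresponding Coxeter group is finite. The \emph{rank} of $A(\Gamma)$ is $|S|$, and its \emph{dimension} is the largest size of a spherical subset. We say that $A(\Gamma)$ is:
\begin{itemize}
\item of \emph{XXL type} if no label is less than $5$,
\item of \emph{large type} if no label is less than $3$,
\item \emph{locally reducible} if the irreducible components of all spherical subsets have at most two elements.
\end{itemize}
Large type Artin groups have dimension at most $2$, and Artin groups of dimension at most $2$ are locally reducible.

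An isometric action is \emph{proper} if every point is the centre of a ball that meets only finitely many of its translates, counted with multiplicity \cite[I.8.2]{BH}. Following Bridson \cite{Bri01}, the \emph{CAT(0) dimension} of a group is the least dimension of a complete CAT(0) space on which it acts properly by semisimple isometries, and is infinite if there is no such space. We use Kleiner's geometric dimension \cite{Kle}, which is the usual dimension for polyhedral complexes. A group is \emph{CAT(0)} if it has such an action which is moreover cocompact.

It was conjectured that all Artin groups are CAT(0), see \cite{Hae}. The closest earlier results are the following.
\begin{enumerate}
\item Brady and McCammond \cite{BM} built $2$-dimensional cocompact models for large type Artin groups of rank $3$, and for those whose graph has an orientation avoiding two small configurations.
\item Haettel \cite{Hae} built $3$-dimensional cocompact models for all XXL type Artin groups.
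\item Brady and Crisp \cite{BC} found Artin groups of rank $3$ and dimension $2$ with no proper semisimple action on a CAT(0) $2$-complex. Their graphs have an edge labeled $2$.
\item A recent preprint of OpenAI \cite{OAI} gives an Artin group on $116$ generators which is not CAT(0). It contains braid groups on $40$ strands, so it is not locally reducible.
\end{enumerate}

We first show that, once cocompactness is dropped, there is no obstruction for locally reducible Artin groups.

\begin{mthm}\label{thm:A}
Every locally reducible Artin group of rank $n$ and dimension $d$ acts freely, properly and by semisimple isometries on a piecewise Euclidean CAT(0) complex of dimension $n+d$, with finitely many shapes of cells. In particular, a large type Artin group of rank $n$ has CAT(0) dimension at most $n+2$.
\end{mthm}

Our main result is a lower bound. It applies to groups all of whose rank $3$ standard parabolic subgroups have CAT(0) dimension $2$, by \cite{BM}.

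\begin{mthm}\label{thm:B}
There is an integer $n_0$ with the following property. If $\Gamma$ is a complete graph on at least $n_0$ vertices and all its labels are odd, then $A(\Gamma)$ has no proper action by semisimple isometries on a complete CAT(0) space of dimension at most $2$.
\end{mthm}

The constant $n_0$ is a Ramsey number and does not depend on the labels. Standard parabolic subgroups embed \cite{vdL}, so the conclusion holds for every graph containing such a complete subgraph. The groups in Theorem~\ref{thm:B} have finite $2$-dimensional classifying spaces \cite{CD}. Together with the complexes of \cite{Hae}, this gives an exact value.

\begin{mcor}
If $A(\Gamma)$ is of XXL type and $\Gamma$ contains a complete subgraph on $n_0$ vertices with odd labels, then $A(\Gamma)$ has cohomological dimension $2$ and CAT(0) dimension $3$. The least dimension of a CAT(0) space with a proper cocompact action of $A(\Gamma)$ is also $3$.
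\end{mcor}

These results fall short of deciding whether every large type Artin group is CAT(0), and we do not settle that question. The action in Theorem~\ref{thm:A} is not cocompact in general, and we do not claim that it is metrically proper. For large complete graphs with all labels equal to $3$, Theorem~\ref{thm:B} shows only that a cocompact model, if there is one, has dimension at least $3$.

Theorem~\ref{thm:A} combines the Deligne complex with the building of a generalized Burau representation. The proof of Theorem~\ref{thm:B} studies minimal sets and short loops in links, as Brady and Crisp do. Its new ingredient is a dichotomy for triples of generators: either their minimal sets have a common point, or they bound an equilateral triangle with a preferred cyclic orientation. Neither alternative can hold for all triples in a large set of generators.

\section{The case of dihedral Artin groups}

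Let $K=\R((q))$, with its $q$-adic valuation $\nu$. The valuation of a matrix is the least valuation of its entries, and a group of matrices is \emph{bounded} if these valuations are bounded below. Let $V$ be the $K$-vector space with basis $(e_s)_{s\in S}$. For $s\neq t$, put $\mu_{st}=2\cos(\pi/m_{st})$ if $\{s,t\}$ is an edge, and $\mu_{st}=2$ otherwise. Define linear forms $\varphi_s$ and automorphisms $\rho(s)$ by
$$\varphi_s(e_s)=1+q^2,\qquad \varphi_s(e_t)=-q\mu_{st},\qquad \rho(s)v=v-\varphi_s(v)e_s .$$
This is the generalized Burau representation, see \cite{Squ}. Its faithfulness in rank $2$ is known \cite{LX}. We need a version involving the valuation, in the spirit of Krammer's length formula \cite{Kra}.

For an edge $\{s,t\}$ with label $m$, let $A_{st}=\langle s,t\rangle$ and $z_{st}=(st)^m$. This element is central in $A_{st}$. Put $V_{st}=Ke_s\oplus Ke_t$ and $U_{st}=\ker\varphi_s\cap\ker\varphi_t$. Since $(1+q^2)^2\neq q^2\mu_{st}^2$, we have $V=V_{st}\oplus U_{st}$. Both $\rho(s)$ and $\rho(t)$ preserve $V_{st}$ and fix $U_{st}$ pointwise.

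\begin{lem}\label{lem:burau}
The map $\rho$ defines a representation of $A(\Gamma)$. For every edge $\{s,t\}$ with label $m$, the element $z_{st}$ acts on $V_{st}$ as the scalar $q^{2m}$, and the only subgroup of $A_{st}$ with bounded image in $GL(V_{st})$ is the trivial one.
\end{lem}

\begin{proof}
Write $\bar s=t$, $\bar t=s$ and $[k]=\sin(k\pi/m)/\sin(\pi/m)$. Let $w$ be an alternating word of length $k\geq1$, with first letter $x$ and last letter $y$. Set $u_{-1}=e_y^*$, $u_0=e_{\bar y}^*$ and $u_j=q\mu_{st}u_{j-1}-q^2u_{j-2}$, so that
$$u_j=q^j[j+1]\,u_0-q^{j+1}[j]\,u_{-1}.$$
Multiplying on the left one letter at a time, we see that the matrix of $w$ on $V_{st}$ has row $u_k$ in position $x$ and row $u_{k-1}$ in position $\bar x$.

For $k=m$ this matrix is $-q^m$ times a permutation matrix, which depends only on the parity of $m$. Hence the relation for $\{s,t\}$ holds on $V_{st}$, and therefore on $V$. If $\Delta$ is the common value of the two alternating words of length $m$, then $z_{st}=\Delta^2$ acts on $V_{st}$ as $q^{2m}$.

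For $1\leq k<m$ the matrix is $q^{k-1}([k]E_{\bar x\bar y}+O(q))$, where $E_{\bar x\bar y}$ is a matrix unit and $[k]\neq0$. Every $g\in A_{st}$ has a Garside normal form $w_1\cdots w_r\Delta^j$, in which $w_i$ is alternating of length $1\leq k_i<m$ and each $w_i$ ends with the first letter of the next one. The leading terms of the $w_i$ therefore have nonzero product, and the matrix $M$ of $g$ satisfies
$$\nu(M)=\sum_i k_i+mj-r,\qquad \nu(\det M)=2\Big(\sum_i k_i+mj\Big).$$
On a subgroup with bounded image, the homomorphism $\nu\circ\det$ vanishes. So $r=-\nu(M)$ is bounded, and then so is $j$. The subgroup is thus finite, and it is trivial because $A_{st}$ is torsion-free.
\end{proof}

\begin{lem}\label{lem:alg}
Let $a,b,c$ span a triangle of $\Gamma$ with labels at least $3$. Then $\langle a,z_{ab}\rangle\simeq\Z^2$, the generators $a$ and $b$ do not commute, and $z_{ab}$ and $z_{ac}$ do not commute.
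\end{lem}

\begin{proof}
On $V_{ab}$, the element $a$ has eigenvalues $1$ and $-q^2$, whereas $z_{ab}$ is a scalar of infinite order. This proves the first claim. The second holds because $\rho(b)$ does not preserve the eigenline $Ke_a$ of $\rho(a)$.

Suppose that $z_{ab}$ and $z_{ac}$ commute. Then $\rho(z_{ac})$ preserves $V_{ab}$, which is the image of $\rho(z_{ab})-1$. So does the projection onto $V_{ac}$ along $U_{ac}$, since it is a multiple of $\rho(z_{ac})-1$. This projection therefore sends $e_b$ to a vector $\lambda e_a$. Applying $\varphi_c$ to $e_b-\lambda e_a\in U_{ac}$ gives $\lambda=\mu_{bc}/\mu_{ac}$. Applying $\varphi_a$ gives $\lambda=-q\mu_{ab}/(1+q^2)$. These two values are different.
\end{proof}

\section{The general case of locally reducible Artin groups}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Let $A$ be locally reducible, and let $D$ be its Deligne complex with the Moussong metric. This is a piecewise Euclidean complex of dimension $d$ with finitely many shapes. Its point stabilizers are the conjugates of the subgroups $A_T=\langle T\rangle$ with $T$ spherical. It is CAT(0), by Charney and Davis \cite{CD} when $d\leq2$ and by Charney \cite{Cha} in general.

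Let $\mathcal B$ be the extended Bruhat--Tits building of $GL(V)$, whose vertices are the lattices in $V$. It is a piecewise Euclidean CAT(0) complex of dimension $n$ with finitely many shapes, and its point stabilizers in $GL(V)$ are bounded. The group $A$ acts cellularly on $X=D\times\mathcal B$, using $\rho$ on the second factor.

Let $H$ be the stabilizer of a cell of $X$. It fixes the barycentre of that cell. So $\rho(H)$ is bounded, and after conjugation $H\subset A_T$ for a spherical subset $T$. Write $A_T=\prod A_{T_i}$, where the $T_i$ are the irreducible components of $T$. The span of $\{e_s : s\in T_i\}$ is invariant under $A_T$, and the factors other than $A_{T_i}$ act trivially on it. Hence the projection of $H$ to $A_{T_i}$ has bounded image on this span. If $|T_i|=2$, this projection is trivial by Lemma~\ref{lem:burau}. If $T_i=\{s\}$, it is trivial because $\rho(s)e_s=-q^2e_s$. Thus $H$ is trivial.

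Since $X$ has finitely many shapes, each point $x$ has a neighbourhood meeting only the closed cells that contain $x$ \cite[Chapter~I.7]{BH}. If $gx$ lies in this neighbourhood, then $g$ preserves the smallest cell containing $x$, so $g=1$. The action is therefore free and proper. Finally, cellular isometries of a connected piecewise Euclidean complex with finitely many shapes are semisimple \cite{Bri99}.
\end{proof}

\section{Minimal sets in dimension two}

From now on $\Gamma$ is complete with odd labels, and $A=A(\Gamma)$ acts properly by semisimple isometries on a complete CAT(0) space $X$ of dimension at most $2$. We assume that $|S|\geq 3$. The group $A$ is torsion-free \cite{CD}, so every nontrivial element is hyperbolic.

For $g\neq1$ there is a splitting $\Min(g)=Y_g\times\R$ in which the lines $\{y\}\times\R$ are the axes of $g$. The centralizer of $g$ preserves this splitting and acts by translations on $\R$ \cite[II.6.8]{BH}. We write $g^+$ and $g^-$ for the two endpoints at infinity of the axes. Given $v\in\Min(g)$, we use the same symbols for the two directions of the axis through $v$ in the space of directions $\Sigma_vX$.

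We use the following consequences of the bound on the dimension.
\begin{itemize}
\item[(D1)] Each $Y_g$ is an $\R$-tree, see \cite{Kle}. Hence $\Sigma_v\Min(g)$ and the Tits boundary of $\Min(g)$ are spherical suspensions of discrete sets, with poles $g^\pm$.
\item[(D2)] Let $\Sigma$ be a space of directions of $X$, or its Tits boundary. Two locally injective paths in $\Sigma$ with the same endpoints and total length less than $2\pi$ coincide up to parametrization.
\item[(D3)] If finitely many closed convex subsets of $X$ meet three by three, then they have a common point. This is Helly's theorem, see \cite{Kle,Far}.
\end{itemize}
For (D2), note that $\Sigma$ is CAT(1) of dimension at most $1$, see \cite{Kle} and \cite[Proposition~2.1]{CL}. A loop of length less than $2\pi$ lies in a ball of radius less than $\pi/2$, and such a ball is an $\R$-tree.

\subsection*{Two generators}

Fix distinct $a,b\in S$. Put $z=z_{ab}$ and $\Min(z)=Y\times\R$. The generator $a$ has no fixed point in $Y$, since otherwise $\langle a,z\rangle\simeq\Z^2$ would act properly on a line. So $a$ has an axis $L_a\subset Y$, and likewise $b$ has an axis $L_b$. We obtain two flat planes and their intersection:
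$$E_{ab}=L_a\times\R\subset\Min(a),\qquad E_{ba}=L_b\times\R\subset\Min(b),\qquad S_{ab}=E_{ab}\cap E_{ba}.$$

As the label is odd, $a$ and $b$ are conjugate in $A_{ab}$. They therefore have the same translation length on $Y$, and they translate the factor $\R$ by the same amount. This amount is positive because $z$ is a positive word in $a$ and $b$. Hence the axes of $a$ in $E_{ab}$ and the axes of $b$ in $E_{ba}$ make the same angle
$$\theta_{ab}\in(0,\pi/2)$$
with the positive direction of $z$.

\begin{lem}\label{lem:strip}
The lines $L_a$ and $L_b$ meet in a compact nondegenerate segment, which $a$ and $b$ traverse in opposite directions. In particular $S_{ab}$ is a flat strip of positive finite width.
\end{lem}

\begin{proof}
The element $ab$ acts on $Y$ with finite order, so it is elliptic. A product of two hyperbolic isometries of an $\R$-tree is hyperbolic unless their axes share a nondegenerate segment with opposite orientations \cite{CM}. If $L_a$ and $L_b$ shared a ray, the commutator $[a,b]$ would fix a point of $Y$. It acts trivially on the factor $\R$, so it would fix a point of $X$. This contradicts Lemma~\ref{lem:alg}.
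\end{proof}

Along one boundary line of $S_{ab}$, the directions $a^+$ and $b^-$ point into the strip. We call this line the \emph{side $a\to b$}. Along the other, the side $b\to a$, the inward directions are $b^+$ and $a^-$.

Let $v\in S_{ab}$ and $\theta=\theta_{ab}$. The set $\sigma=\Sigma_vS_{ab}$ is a semicircle from $z^+$ to $z^-$ if $v$ lies on a side, and a circle otherwise. Computing in the suspension $\Sigma_v\Min(z)$ gives
\begin{equation}\label{eq:same}
d(a^\pm,z^\pm)=d(b^\pm,z^\pm)=\theta,\qquad d(a^+,b^+)=d(a^-,b^-)=2\theta .
\end{equation}
Unless $v$ lies on the side $b\to a$, we also have
\begin{equation}\label{eq:mixed}
a^+,b^-\in\sigma\qquad\text{and}\qquad d(a^+,b^-)=\pi-2\theta .
\end{equation}
The symmetric statement holds unless $v$ lies on the side $a\to b$.

The next lemma is the key local estimate.

\begin{lem}\label{lem:link}
Let $v\in S_{ab}$, $\eta_a\in\Sigma_v\Min(a)$ and $\eta_b\in\Sigma_v\Min(b)$. Assume that $\kappa=d(\eta_a,\eta_b)\leq\pi/3$, and that the geodesic $[\eta_a,\eta_b]$ is disjoint from $\sigma$. Then:
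\begin{enumerate}
\item $\kappa=\pi/3$, and $v$ lies on a side of $S_{ab}$;
\item if this is the side $a\to b$, then $d(\eta_a,a^+)=2\pi/3$ and $d(\eta_b,b^+)=\pi/3$;
\item $\eta_a\notin\Sigma_vE_{ab}$ and $\eta_b\notin\Sigma_vE_{ba}$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\Sigma_a=\Sigma_v\Min(a)$ and $\Sigma_b=\Sigma_v\Min(b)$.

We first check that an arc in $\Sigma_a\cap\Sigma_b$ issuing from a point $p\in\sigma$ has an initial segment in $\sigma$. Suppose that $p$ is an interior point of $\sigma$. By (\ref{eq:same}) and (\ref{eq:mixed}), it is not a pole of both suspensions. If it is not a pole of $\Sigma_a$, say, then $\Sigma_a$ coincides with $\sigma$ near $p$. Suppose instead that $p=z^\pm$ is an endpoint of $\sigma$. Then it is a pole of neither suspension, so the arc starts in $\Sigma_vE_{ab}\cap\Sigma_vE_{ba}=\sigma$.

Now let
$$\delta=\min_{p\in\sigma}\big(d(\eta_a,p)+d(p,\eta_b)\big).$$
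Choose a minimizing point $p$, a geodesic from $\eta_a$ to $p$ in $\Sigma_a$, and a geodesic from $p$ to $\eta_b$ in $\Sigma_b$. Their concatenation is locally injective. Indeed, if they overlapped near $p$, the overlap would start in $\sigma$, and moving $p$ along it would decrease the sum. This concatenation meets $\sigma$, so it differs from $[\eta_a,\eta_b]$. By (D2),
\begin{equation}\label{eq:girth}
\kappa+\delta\geq2\pi .
\end{equation}

By symmetry we may assume that $v$ is not on the side $b\to a$. Put $\alpha=d(\eta_a,a^+)$ and $\beta=d(\eta_b,b^+)$. Then $d(\eta_a,a^-)=\pi-\alpha$ and $d(\eta_b,b^-)=\pi-\beta$. We bound $\delta$ along four routes:
$$
\begin{array}{lll}
\text{(i)} & \delta\leq\alpha+2\theta+\beta & \text{through } a^+,z^+,b^+,\\
\text{(ii)} & \delta\leq(\pi-\alpha)+2\theta+(\pi-\beta) & \text{through } a^-,z^-,b^-,\\
\text{(iii)} & \delta\leq\alpha+(\pi-2\theta)+(\pi-\beta) & \text{through } a^+,b^-,\\
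\text{(iv)} & \delta\leq(\pi-\alpha)+\pi+\beta & \text{through } a^-,z^+,b^+.
\end{array}
$$
Adding (i) and (ii) and using (\ref{eq:girth}) gives $\kappa\geq\pi-2\theta$. In the same way, (iii) and (iv) give $\kappa\geq\theta$. As $\kappa\leq\pi/3$, it follows that $\kappa=\theta=\pi/3$ and $\delta=5\pi/3$, and that all four bounds are equalities. Solving them gives $\alpha=2\pi/3$ and $\beta=\pi/3$.

If $v$ were interior to the strip, then $a^-$ and $b^+$ would be points of $\sigma$ at distance $\pi-2\theta$. The bound (iv) would improve by $2\theta$, which is impossible. This proves the first two statements.

Finally, suppose that $\eta_a\in\Sigma_vE_{ab}$. Then $d(\eta_a,z^+)+d(\eta_a,z^-)=\pi$, while
$$d(z^+,\eta_b)+d(z^-,\eta_b)\leq(\theta+\beta)+(\theta+\pi-\beta)=\pi+2\theta .$$
Averaging over $p=z^+$ and $p=z^-$ gives $\delta\leq\pi+\theta<5\pi/3$, a contradiction. The same argument applies to $\eta_b$.
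\end{proof}

\begin{lem}\label{lem:inter}
We have $\Min(a)\cap\Min(b)=S_{ab}$.
\end{lem}

\begin{proof}
Suppose that $x\in\Min(a)\cap\Min(b)$ lies outside $S_{ab}$. Let $v$ be its projection to $S_{ab}$, and let $\eta$ be the direction of $[v,x]$. Then $\eta$ belongs to both $\Sigma_v\Min(a)$ and $\Sigma_v\Min(b)$, and it is at distance at least $\pi/2$ from $\sigma$. Lemma~\ref{lem:link} applies with $\eta_a=\eta_b=\eta$ and gives $0=\pi/3$.
\end{proof}

\subsection*{Three generators}

The plane $E_{ab}$ is a union of axes of $a$. So in the splitting $\Min(a)=Y_a\times\R$ it has the form $\ell_{ab}\times\R$, where $\ell_{ab}$ is a line in the tree $Y_a$. This line is the axis of $z_{ab}$ in $Y_a$. Let
$$p_a\colon\Min(a)\to Y_a$$
be the projection.

For distinct $a,b,c$, \emph{the lines $\ell_{ab}$ and $\ell_{ac}$ share no ray}. Otherwise $[z_{ab},z_{ac}]$ would fix a point of $Y_a$, and hence a point of $X$, contradicting Lemma~\ref{lem:alg}.

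The following inequality is an instance of Crisp's angle sum obstruction \cite{Cri}. The same six sectors appear in \cite{OAI}.

\begin{lem}\label{lem:tits}
For distinct $a,b,c\in S$, we have $\theta_{ab}+\theta_{bc}+\theta_{ca}\geq\pi$.
\end{lem}

\begin{proof}
The boundaries of the six planes $E_{ab},E_{ba},\dots$ contain arcs that form a loop in the Tits boundary of $X$, passing successively through
$$a^+,\ z_{ab}^+,\ b^+,\ z_{bc}^+,\ c^+,\ z_{ca}^+ .$$
Its length is $2(\theta_{ab}+\theta_{bc}+\theta_{ca})$. The two arcs at $z_{ab}^+$ lie on different meridians of the boundary of $\Min(z_{ab})$, because $L_a$ and $L_b$ share no ray. The two arcs at $a^+$ lie on different meridians of the boundary of $\Min(a)$, because $\ell_{ab}$ and $\ell_{ac}$ share no ray. The other four vertices are similar. So the loop is locally injective, and (D2) shows that its length is at least $2\pi$.
\end{proof}

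Call a triple $\{a,b,c\}$ \emph{spread} if $\Min(a)\cap\Min(b)\cap\Min(c)=\emptyset$. The \emph{bridge} between two disjoint lines of a tree is the shortest segment joining them, and its endpoints are its \emph{feet}.

\begin{pro}\label{pro:spread}
Let $\{a,b,c\}$ be spread. There are points $v_{ab}\in S_{ab}$, $v_{bc}\in S_{bc}$ and $v_{ca}\in S_{ca}$, and a number $h_{abc}>0$, with the following properties.
\begin{enumerate}
\item The lines $\ell_{ab}$ and $\ell_{ac}$ are disjoint. Their bridge has length $h_{abc}$, and its feet are $p_a(v_{ab})$ and $p_a(v_{ca})$. The analogous statements hold in $Y_b$ and $Y_c$, with the same length.
\item The three points lie either on the sides $a\to b$, $b\to c$, $c\to a$, or on the sides $b\to a$, $c\to b$, $a\to c$.
\end{enumerate}
\end{pro}

\begin{proof}
Consider the perimeter function on $S_{ab}\times S_{bc}\times S_{ca}$. The restriction of $p_a$ to $S_{ab}$ is a proper map to $\ell_{ab}$, and $\ell_{ab}$ shares no ray with $\ell_{ac}$. Hence the distance to $S_{ca}$ is a proper function on $S_{ab}$. The same holds for the other strips, so the perimeter attains its minimum at some triple $(v_{ab},v_{bc},v_{ca})$. These points are distinct because $\{a,b,c\}$ is spread.

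At $v_{ab}$, let $\eta_a$ be the direction of $[v_{ab},v_{ca}]\subset\Min(a)$, and let $\eta_b$ be the direction of $[v_{ab},v_{bc}]\subset\Min(b)$. Suppose that $d(\eta_a,\eta_b)\leq\pi/3$. If $[\eta_a,\eta_b]$ contained a direction tangent to $S_{ab}$, that direction would make an acute angle with both sides of the triangle. By the first variation formula, moving $v_{ab}$ along it would decrease the perimeter. So Lemma~\ref{lem:link} applies, and the angle equals $\pi/3$.

Thus all three angles of the triangle are at least $\pi/3$. Each is at most the corresponding comparison angle, so all three equal $\pi/3$ and the triangle is equilateral. Let $r$ be its side length. The conclusions of Lemma~\ref{lem:link} hold at every vertex.

The segment $[v_{ab},v_{ca}]$ is a geodesic of the product $Y_a\times\R$. At each end it makes an angle $\pi/3$ or $2\pi/3$ with $a^+$, so its projection to $Y_a$ is a geodesic of length $\sqrt3\,r/2$. By the last statement of Lemma~\ref{lem:link}, this projection leaves $\ell_{ab}$ immediately at one end and leaves $\ell_{ac}$ immediately at the other. It is therefore the bridge between these lines. This proves the first statement, with $h_{abc}=\sqrt3\,r/2$.

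Suppose that $v_{ab}$ lies on the side $a\to b$. The segment then makes the angle $2\pi/3$ with $a^+$ at $v_{ab}$, and hence the angle $\pi/3$ with $a^+$ at $v_{ca}$. By Lemma~\ref{lem:link}, the point $v_{ca}$ lies on the side $c\to a$. Repeating the argument in $\Min(c)$ shows that $v_{bc}$ lies on the side $b\to c$. The other case is symmetric.
\end{proof}

\section{An obstruction in dimension two}

We now rule out each of the two kinds of triples on a large set of generators. Fix a total order on $S$, and for each spread triple fix points as in Proposition~\ref{pro:spread}. A spread triple $a<b<c$ is \emph{positive} if these points lie on the sides $a\to b$, $b\to c$, $c\to a$, and \emph{negative} otherwise.

\begin{lem}\label{lem:four}
There are no four generators all of whose triples are spread with the same sign.
\end{lem}

\begin{proof}
Suppose that $a<b<c<d$ are such generators. The triples $\{a,b,c\}$ and $\{a,c,d\}$ select points on different sides of the strip $S_{ac}$, so they select two distinct points $v$ and $v'$.

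On $S_{ac}$, the maps $p_a$ and $p_c$ are the linear projections along the directions of $a$ and of $c$. These directions make the angle $2\theta_{ac}\in(0,\pi)$. Hence $p_a(v)\neq p_a(v')$ or $p_c(v)\neq p_c(v')$.

In the first case, the bridges from $\ell_{ac}$ to $\ell_{ab}$ and to $\ell_{ad}$ have different feet on $\ell_{ac}$. The bridge from $\ell_{ab}$ to $\ell_{ad}$ then contains both of them, so $h_{abd}>h_{abc}+h_{acd}$. In the second case, the same argument in $Y_c$ gives $h_{bcd}>h_{abc}+h_{acd}$. In both cases,
$$\max(h_{abd},h_{bcd})>\max(h_{abc},h_{acd}).$$

The triples $\{a,b,d\}$ and $\{b,c,d\}$ likewise select different sides of $S_{bd}$. Repeating the argument for this strip gives the opposite strict inequality, a contradiction.
\end{proof}

The configuration reached in the next proof is the square which Brady and McCammond have to forbid in \cite{BM}.

\begin{lem}\label{lem:eight}
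There is no set of eight generators which contains no spread triple and in which $\theta_{ab}\geq\pi/3$ for every pair.
\end{lem}

\begin{proof}
Suppose that there is such a set. By (D3), the eight minimal sets have a common point $v$. By Lemma~\ref{lem:inter}, it lies in all the corresponding strips. According to (\ref{eq:mixed}), we may orient each pair of these generators so that, whenever a pair is oriented from $a$ to $b$,
$$d(a^+,b^-)=\pi-2\theta_{ab}\leq\pi/3\quad\text{in }\Sigma_vX .$$

Every tournament on eight vertices contains a transitive subtournament on four vertices. So there are distinct generators $a,c,b,d$ such that both $a$ and $c$ are oriented towards both $b$ and $d$. By (\ref{eq:same}), we have $d(a^+,c^+)\geq2\pi/3$. Each of $b^-$ and $d^-$ is within $\pi/3$ of both $a^+$ and $c^+$. It follows that $d(a^+,c^+)=2\pi/3$, and that $b^-$ and $d^-$ are both midpoints of $a^+$ and $c^+$. In a CAT(1) space such a midpoint is unique, so $b^-=d^-$. This contradicts $d(b^-,d^-)=2\theta_{bd}$.
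\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Ramsey's theorem for triples, there is an integer $N$ with the following property. Whenever the triples of an $N$-element set are given three colours, there are eight elements all of whose triples have the first colour, or four elements all of whose triples have the second, or four all of whose triples have the third. By Ramsey's theorem for pairs, there is an integer $n_0$ such that every graph on $n_0$ vertices contains a triangle or an independent set of size $N$.

Assume that $|S|\geq n_0$ and that an action as above exists. By Lemma~\ref{lem:tits}, the pairs with $\theta_{ab}<\pi/3$ form a graph without triangles. So there is a set of $N$ generators in which $\theta_{ab}\geq\pi/3$ for every pair. Colour its triples according to whether they are not spread, positive or negative. Lemma~\ref{lem:eight} excludes the first outcome, and Lemma~\ref{lem:four} excludes the other two. This contradiction proves the theorem.
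\end{proof}

\end{document}
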